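\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,bm}

\newcommand{\FF}{{\bm F}}
\newcommand{\GG}{{\bm G}}
\newcommand{\R}{\mathbb R}
\newcommand{\DM}{\mathcal{DM}^{\mathrm{ext}}}
\newcommand{\AEs}{\text{\AE}}
\newcommand{\Lipb}{\mathrm{Lip}_{\mathrm b}}
\newcommand{\Cb}{\mathrm C^1_{\mathrm b}}
\newcommand{\Cc}{\mathrm C^1_{\mathrm c}}
\newcommand{\LL}{\mathrm L}
\newcommand{\WW}{\mathrm W}
\newcommand{\NN}{\mathrm N}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

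\title[Normal traces as limits of point masses]{Normal traces of extended divergence-measure fields\\ as limits of point masses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Divergence-measure fields, normal trace, Arens-Eells space, Anzellotti pairing}
\subjclass[2020]{35R06, 49Q15}

\begin{abstract}
We give a short proof of Irving's theorem that the normal trace of an extended divergence-measure field on a Borel set $E$ belongs to the Arens-Eells space $\AEs(\partial E)$, and that every element of this space is a trace when $E$ is a locally uniformly quasiconvex open set. One cutoff and one integration by parts exhibit the trace as a norm limit of explicit finite sums of point masses on $\partial E$. No decomposition into curves, pairing measure or weak${}^*$ continuity criterion is needed. Separately, we recover the pointwise description of the Anzellotti pairing by a rising sun argument.
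\end{abstract}

\maketitle

\section{Introduction}

This note concerns the boundary term in the Gauss-Green formula for measure-valued vector fields. Let $\Omega\subset\R^n$ be open, and let $\DM(\Omega)$ be the space of finite $\R^n$-valued Radon measures $\FF$ on $\Omega$ whose distributional divergence is a finite measure. The normal trace of such a field on a Borel set $E\subset\Omega$, oriented inwards, is the functional
\begin{equation}\label{eq:trace}
\langle\FF\cdot\nu,\phi\rangle_{\partial E}:=-\int_E\nabla\phi\cdot\dd\FF-\int_E\phi\,\dd(\Div\FF),\qquad\phi\in\Cb(\Omega).
\end{equation}

For bounded fields on regular domains this functional is given by a bounded function on the boundary, by work of \textsc{Anzellotti} \cite{Anz83} and \textsc{Chen \& Frid} \cite{CF99}. For general fields, \textsc{\v Silhav\'y} \cite{Sil09} showed that it need not be a measure, but that for open $E$ it acts boundedly on the space $\Lipb(\partial E)$ of bounded Lipschitz functions. The exact trace space was found by \textsc{Irving} \cite{Irv25}. It is the \emph{Arens-Eells space} $\AEs(\partial E)$, the closed linear span of the point masses in $\Lipb(\partial E)^*$. Our aim is to prove this characterisation directly from the definition of that space.

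\subsection{Main results}

We call $\phi\in\Cb(\Omega)$ \emph{admissible} for $E$ if it extends continuously to $\Omega\cup\partial E$ and the extension is Lipschitz on $\partial E$. This only says that $\phi|_{\partial E}$ makes sense in $\Lipb(\partial E)$, which is implicit in \cite{Irv25} and can fail, for instance, when $E=\Omega$ is a slit disc. Every Lipschitz function in $\Cb(\Omega)$ is admissible, and in particular so is the restriction of any $\phi\in\Cb(\R^n)$.

The characterisation has two halves. The first is \cite[Thms.\,1.1, 3.6]{Irv25}, here with constant $1$ in the estimate.

\begin{thm}\label{thm:trace}
For every Borel set $E\subset\Omega$ and every $\FF\in\DM(\Omega)$, exactly one element $\NN_E(\FF)$ of $\AEs(\partial E)$ satisfies
\begin{equation}\label{eq:main}
\langle\NN_E(\FF),\phi|_{\partial E}\rangle=\langle\FF\cdot\nu,\phi\rangle_{\partial E}\quad\text{for all admissible }\phi\in\Cb(\Omega).
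\end{equation}
Equivalently, exactly one weakly${}^*$ continuous linear functional on $\Lipb(\partial E)$ does so. It is already determined by the test functions in $\Cb(\R^n)$. The map $\NN_E$ is linear, and
\begin{equation}\label{eq:bound}
\|\NN_E(\FF)\|_{\AEs(\partial E)}\le|\FF|(E)+|\Div\FF|(E).
\end{equation}
\end{thm}

The second half is \cite[Thm.\,1.4]{Irv25}, and uses the following condition from that paper.

\begin{defn}\label{defn:qc}
Let $U\subset\R^n$ be open. A \emph{curve through $U$} is a Lipschitz map $\gamma\colon[0,1]\to\overline U$ with $\gamma((0,1))\subset U$. We call $U$ \emph{locally uniformly quasiconvex}, with constants $\eps,\delta>0$, if any $p,q\in\overline U$ with $0<|p-q|<\delta$ are the endpoints of a curve through $U$ of length $\ell(\gamma)\le\eps^{-1}|p-q|$.
\end{defn}

Rectifiable curves give the same notion, since they can be parametrised with constant speed.

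\begin{thm}\label{thm:onto}
If $U$ is locally uniformly quasiconvex, then $\NN_U$ maps $\DM(U)$ onto $\AEs(\partial U)$. Moreover, there is a discrete set $\Lambda\subset U$ such that every $m\in\AEs(\partial U)$ equals $\NN_U(\FF)$ for a field with
\[
\spt(\Div\FF)\subset\Lambda,\qquad\|\FF\|_{\DM(U)}\le C(\eps,\delta)\,\|m\|_{\AEs(\partial U)}.
\]
\end{thm}

In \cite{Irv25}, Theorem~\ref{thm:trace} is obtained by first extending \eqref{eq:trace} to Lipschitz functions through a pairing measure. The decomposition of \textsc{Smirnov} \cite{Smi93} and the differentiability theorem of \textsc{Alberti \& Marchese} \cite{AM16} are used to show that this extension is sequentially weakly${}^*$ continuous and depends only on boundary values. A linear Lipschitz extension operator and the Krein-\v Smulian theorem then finish the proof.

A closely related fact is that the boundary of a metric $1$-current lies in the Arens-Eells space of the ambient space; see \textsc{Bate, Caputo, Tak\'a\v c, Valentine \& Wald} \cite[Lem.\,3.1]{BCTVW25}, and also \cite{AB25,BD26}. The theory of metric currents could replace Smirnov's theorem in the scheme above. One would still need the pairing, its continuity, the Krein-\v Smulian theorem, and an argument to pass from the ambient space to $\partial E$.

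Our proof has none of these steps. If a smooth cutoff $\psi$ is close to $\one_E$, then the trace is close to the measure $\nabla\psi\cdot\FF$. Moving this measure to nearest points of $\partial E$ costs at most $\int\dist(\cdot,\partial E)|\nabla\psi|\,\dd|\FF|$. We observe that this cost can be made arbitrarily small for every Borel set $E$, even though the mass of $\nabla\psi\cdot\FF$ may blow up. Approximating the trace by boundary layers is an established idea for open sets; see \cite[Thm.\,3.1]{CF03}, \cite[Thm.\,2.4]{Sil09} and \cite{CIT25}. What we add is a cutoff suited to Borel sets and the projection onto $\partial E$, which together give convergence in the norm of $\AEs(\partial E)$.

For Theorem~\ref{thm:onto} we use fields carried by curves, as in \cite{Irv25}, but only to bound the adjoint of $\NN_U$ from below. This removes the need for the transport formula for the Arens-Eells norm and for a decomposition of $m$. The duality argument is standard for divergence equations, and is applied to Arens-Eells spaces in \cite{BCTVW25} and by \textsc{Bouafia \& De Pauw} \cite{BD26}.

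Although we do not need it for the results above, we also give a short proof of \cite[Thm.\,1.2]{Irv25}, which describes the pairing $\overline{\nabla\phi\cdot\FF}:=\Div(\phi\FF)-\phi\Div\FF$.

\begin{thm}\label{thm:pairing}
Let $\FF\in\DM(\Omega)$ have polar decomposition $\FF=\xi|\FF|$, and let $\phi\in\WW^{1,\infty}(\Omega)$. Then
\[
\partial_\xi\phi(x):=\lim_{t\to0}\frac{\phi(x+t\xi(x))-\phi(x)}t
\]
exists for $|\FF|$-a.e.\ $x$, and $\overline{\nabla\phi\cdot\FF}=(\partial_\xi\phi)|\FF|$. If $\phi_k\to\phi$ weakly${}^*$ in $\WW^{1,\infty}(\Omega)$, then $\overline{\nabla\phi_k\cdot\FF}(E)\to\overline{\nabla\phi\cdot\FF}(E)$ for every Borel set $E\subset\Omega$.
\end{thm}

The existence of the derivative is due to \cite{AM16}; see \cite{AAB26} for a recent treatment of differentiability with respect to a measure. We deduce it from the convergence statement, by adapting the rising sun construction of \textsc{Riesz} \cite{Rie32}.

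\textbf{Organisation}: After the preliminaries in \S\ref{sec:prelim}, we prove Theorem~\ref{thm:trace} in \S\ref{sec:trace} and Theorem~\ref{thm:onto} in \S\ref{sec:onto}. Theorem~\ref{thm:pairing} is proved in \S\ref{sec:pairing}, which is independent of those two sections.

\section{Preliminaries}\label{sec:prelim}

\textbf{Notation}: We write $\Cb(\Omega)$ for the space of $\mathrm C^1$ functions with
\[
\|\phi\|_{\Cb(\Omega)}:=\max\Big\{\sup_\Omega|\phi|,\ \sup_\Omega|\nabla\phi|\Big\}<\infty,
\]
and $\Cc(\Omega)$ for those with compact support. Functions in $\WW^{1,\infty}(\Omega)$ are identified with their continuous representatives. Balls are open, and $\dist(x,\varnothing)=\infty$. We fix a standard mollifier $\rho_r=r^{-n}\rho(\cdot/r)\ge0$ supported in $B_r(0)$, and a function $\zeta\in\Cc(B_2(0))$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1(0)$.

\subsection{Divergence-measure fields}

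The space $\DM(\Omega)$ is a Banach space with norm $|\FF|(\Omega)+|\Div\FF|(\Omega)$. Let $\psi\in\Cc(\Omega)$, and let $\phi$ be $\mathrm C^1$ near $\spt\psi$. Testing the definition of $\Div\FF$ with $\phi\psi$ gives
\begin{equation}\label{eq:ibp}
\int_\Omega\phi\,\nabla\psi\cdot\dd\FF=-\int_\Omega\psi\,\nabla\phi\cdot\dd\FF-\int_\Omega\psi\phi\,\dd(\Div\FF).
\end{equation}
We use nothing else from the theory of these fields.

\subsection{The Arens-Eells space}

For a closed set $X\subset\R^n$ we give $\Lipb(X)$ the norm $\max\{\sup_X|f|,\mathrm{Lip}(f)\}$. Let $\AEs_0(X)\subset\Lipb(X)^*$ be the span of the evaluations $\delta_p$, $p\in X$, and let $\AEs(X)$ be its norm closure. If $X$ is empty, these spaces are zero. The next lemma is standard (see \cite[Ch.\,3]{Wea18} for background), and we include its proof.

\begin{lem}\label{lem:ae}
Let $X\subset\R^n$ be closed.
\begin{enumerate}
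\item[(a)] The natural pairing identifies $\AEs(X)^*$ isometrically with $\Lipb(X)$. Thus the weakly${}^*$ continuous linear functionals on $\Lipb(X)$ are the elements of $\AEs(X)$.
\item[(b)] For every $m\in\AEs(X)$,
\[
\|m\|_{\AEs(X)}=\sup\big\{\langle m,\phi|_X\rangle:\|\phi\|_{\Cb(\R^n)}\le1\big\}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Each $f\in\Lipb(X)$ defines a functional on $\AEs(X)$ of norm at most $\|f\|_{\Lipb(X)}$. Conversely, given $\lambda\in\AEs(X)^*$, put $f(p)=\lambda(\delta_p)$. Since $\|\delta_p\|\le1$ and $\|\delta_p-\delta_q\|\le|p-q|$, we have $\|f\|_{\Lipb(X)}\le\|\lambda\|$, and $f$ represents $\lambda$ by density.

(b) The inequality $\ge$ is clear. If $\|f\|_{\Lipb(X)}\le1$, then McShane's formula
\[
\tilde f(x)=\min\Big\{1,\ \inf_{p\in X}\big(f(p)+|x-p|\big)\Big\}
\]
extends $f$ to a $1$-Lipschitz function $\R^n\to[-1,1]$. The functions $\phi_r=\rho_r*\tilde f$ lie in the unit ball of $\Cb(\R^n)$ and tend to $f$ on $X$ as $r\to0$. So $\langle m,\phi_r|_X\rangle\to\langle m,f\rangle$ for $m\in\AEs_0(X)$, and by density for all $m\in\AEs(X)$.
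\end{proof}

\section{Construction of the normal trace}\label{sec:trace}

Fix $\FF\in\DM(\Omega)$ and a Borel set $E\subset\Omega$. If $\partial E$ is empty, Theorem~\ref{thm:trace} says that \eqref{eq:trace} vanishes. This is trivial for $E=\varnothing$, and for $E=\Omega=\R^n$ it follows from \eqref{eq:ibp} with $\psi(x)=\zeta(rx)$ and $r\to0$. We therefore assume $\partial E\ne\varnothing$, and put
\[
d=\dist(\cdot,\partial E),\qquad\mu=|\FF|+|\Div\FF|.
\]

\subsection{A cutoff for Borel sets}

\begin{lem}\label{lem:cutoff}
For every $\eta>0$ there is $\psi\in\Cc(\Omega)$ such that $d\le\dist(\cdot,\R^n\setminus\Omega)$ on $\spt\psi$ and
\begin{equation}\label{eq:cutoff}
\int_\Omega\big(|\psi-\one_E|+d\,|\nabla\psi|\big)\,\dd\mu<\eta.
\end{equation}
\end{lem}

\begin{proof}
As $\mu$ is a finite Radon measure, there is $\theta\in\Cc(\Omega)$ with $\int_\Omega|\theta-\one_E|\,\dd\mu<\eta$. We use $\theta$ near $\partial E$, and $\one_E$ itself away from $\partial E$. For $0<r<1$ let
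\[
\omega_r(x)=\zeta(rx)\,(\rho_r*\one_{\{d>2r\}})(x),\qquad\psi_r=\omega_r\one_E+(1-\omega_r)\theta.
\]
The convolution is $0$ where $d<r$ and $1$ where $d>3r$. So $\omega_r\in\Cc(\R^n\setminus\partial E)$, and near any given point outside $\partial E$ we have $\omega_r=1$ for all small $r$. Using $d(x)\le d(0)+|x|$, we also obtain
\[
d\,|\nabla\omega_r|\le(d(0)+2)\|\nabla\zeta\|_{\LL^\infty}+3\|\nabla\rho\|_{\LL^1}.
\]
Since $\one_E$ is locally constant outside $\partial E$, we have $\psi_r\in\Cc(\Omega)$ and
\[
\nabla\psi_r=(\one_E-\theta)\nabla\omega_r+(1-\omega_r)\nabla\theta.
\]
Hence the integrand in \eqref{eq:cutoff}, with $\psi=\psi_r$, is bounded uniformly in $x$ and $r$. On $\partial E$ it equals $|\theta-\one_E|$, and at any other point it is zero for small $r$. By dominated convergence, \eqref{eq:cutoff} holds for all small $r$.

For small $r$, each $x\in\spt\psi_r$ lies either in the interior of $E$ or in $\spt\theta\cap\{d\le3r\}$. In the first case the ball $B_{d(x)}(x)$ meets $E$ but not $\partial E$, so it lies in $E\subset\Omega$. In the second case $d(x)\le3r\le\dist(\spt\theta,\R^n\setminus\Omega)$ once $r$ is small enough.
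\end{proof}

\subsection{Approximation by point masses}

\begin{prop}\label{prop:atoms}
For every $\eta>0$ there is $m_\eta\in\AEs_0(\partial E)$ such that
\begin{equation}\label{eq:atoms}
\big|\langle\FF\cdot\nu,\phi\rangle_{\partial E}-\langle m_\eta,\phi|_{\partial E}\rangle\big|\le\eta\,\|\phi\|_{\Cb(\Omega)}\quad\text{for all admissible }\phi.
\end{equation}
\end{prop}

\begin{proof}
Take $\psi$ from Lemma~\ref{lem:cutoff}, and let $0<s<\dist(\spt\psi,\R^n\setminus\Omega)$. Partition $\spt\psi$ into finitely many non-empty Borel sets $Q_i$ of diameter at most $s$. Choose $x_i\in Q_i$ and $p_i\in\partial E$ with $|x_i-p_i|=d(x_i)$, and set
\[
m_\eta=\sum_i\Big(\int_{Q_i}\nabla\psi\cdot\dd\FF\Big)\,\delta_{p_i}.
\]
Let $\phi$ be admissible with $\|\phi\|_{\Cb(\Omega)}\le1$, and let $x\in Q_i$. The segment $[x,x_i]$ lies in $\Omega$ by the choice of $s$, and $[x_i,p_i)$ lies in $\Omega$ by the support condition in Lemma~\ref{lem:cutoff}. Thus $|\phi(x)-\phi(p_i)|\le s+d(x_i)\le d(x)+2s$, and so
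\[
\Big|\int_\Omega\phi\,\nabla\psi\cdot\dd\FF-\langle m_\eta,\phi|_{\partial E}\rangle\Big|\le\int_\Omega(d+2s)|\nabla\psi|\,\dd\mu.
\]
Subtracting \eqref{eq:ibp} from \eqref{eq:trace} gives
\[
\Big|\langle\FF\cdot\nu,\phi\rangle_{\partial E}-\int_\Omega\phi\,\nabla\psi\cdot\dd\FF\Big|\le\int_\Omega|\psi-\one_E|\,\dd\mu.
\]
The two right-hand sides do not depend on $\phi$, and by \eqref{eq:cutoff} their sum is less than $\eta$ if $s$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
By \eqref{eq:atoms} and Lemma~\ref{lem:ae}(b), we have $\|m_\eta-m_{\eta'}\|_{\AEs(\partial E)}\le\eta+\eta'$. So $m_\eta$ converges in $\AEs(\partial E)$ as $\eta\to0$, and by \eqref{eq:atoms} its limit $\NN_E(\FF)$ satisfies \eqref{eq:main}. Lemma~\ref{lem:ae}(b) also shows that an element of $\AEs(\partial E)$ is determined by its action on $\Cb(\R^n)$, which gives uniqueness and linearity. The same lemma, applied to \eqref{eq:main} and \eqref{eq:trace}, gives \eqref{eq:bound}. The formulation by weak${}^*$ continuity follows from Lemma~\ref{lem:ae}(a).
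\end{proof}

\section{Range of the normal trace}\label{sec:onto}

As in \cite[Thm.\,4.7]{Irv25}, we prove a version of Theorem~\ref{thm:onto} in which $\Lambda$ can be prescribed.

\begin{thm}\label{thm:onto2}
Let $U$ satisfy Definition~\ref{defn:qc}. Let $\Lambda\subset U$ be relatively closed, and suppose that each point of $\partial U$ is joined to a point of $\Lambda$ by a curve through $U$ of length at most $R$. Put
\[
K=\max\{\eps^{-1},\ 1+R,\ 2(1+R)\delta^{-1}\}.
\]
Then every $m\in\AEs(\partial U)$ equals $\NN_U(\FF)$ for some $\FF\in\DM(U)$ with $\spt(\Div\FF)\subset\Lambda$ and $\|\FF\|_{\DM(U)}\le2K\|m\|_{\AEs(\partial U)}$.
\end{thm}

We use Banach's surjectivity criterion \cite[Thm.\,4.13]{Rud91}: if $T\colon\mathcal X\to\mathcal Y$ is a bounded linear map between Banach spaces and $\|f\|\le K\|T^*f\|$ for all $f\in\mathcal Y^*$, then every $y\in\mathcal Y$ has a preimage of norm at most $2K\|y\|$.

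\begin{proof}
A curve $\gamma$ through $U$ from $p$ to $q$ defines a vector measure $\llbracket\gamma\rrbracket$ on $U$, of mass at most $\ell(\gamma)$, by
\[
\int_U\Phi\cdot\dd\llbracket\gamma\rrbracket=\int_0^1\Phi(\gamma(t))\cdot\gamma'(t)\,\dd t.
\]
For $\Phi=\nabla\phi$ with $\phi\in\Cb(\R^n)$, the right-hand side is $\phi(q)-\phi(p)$. Therefore
\begin{equation}\label{eq:curve}
\Div\llbracket\gamma\rrbracket=\one_U(p)\delta_p-\one_U(q)\delta_q,\qquad
\NN_U(\llbracket\gamma\rrbracket)=\one_{\partial U}(p)\delta_p-\one_{\partial U}(q)\delta_q.
\end{equation}

Let $T$ be the restriction of $\NN_U$ to the closed subspace
\[
\mathcal X=\{\FF\in\DM(U):|\Div\FF|(U\setminus\Lambda)=0\}.
\]
Take $f\in\Lipb(\partial U)=\AEs(\partial U)^*$ and put $M=\|T^*f\|$, so that $|\langle\NN_U(\FF),f\rangle|\le M\|\FF\|_{\DM(U)}$ for all $\FF\in\mathcal X$. Let $p,q\in\partial U$. Testing with a curve from $p$ to $\Lambda$ gives, by \eqref{eq:curve},
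\[
|f(p)|\le(1+R)M.
\]
If $0<|p-q|<\delta$, testing with the curve from Definition~\ref{defn:qc} gives
\[
|f(p)-f(q)|\le\eps^{-1}M|p-q|.
\]
If $|p-q|\ge\delta$, the first estimate gives $|f(p)-f(q)|\le2(1+R)\delta^{-1}M|p-q|$. Hence $\|f\|_{\Lipb(\partial U)}\le KM$, and the criterion applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:onto}]
Let $\Lambda$ be a maximal subset of $U$ whose points have mutual distances at least $\delta/2$. It is closed and discrete. By maximality, every point of $U$ is at distance less than $\delta/2$ from $\Lambda$, so every point of $\partial U$ is at distance less than $\delta$ from $\Lambda$. Now apply Theorem~\ref{thm:onto2} with $R=\delta/\eps$.
\end{proof}

\begin{rem}
The same proof gives \cite[Thm.\,1.7]{Irv25}, where the condition on $\spt(\Div\FF)$ is replaced by $\FF,\Div\FF\in\LL^1(U)$. For a curve $\gamma$ through $U$ and $z\in B_1(0)$, put $\gamma_z=\gamma+\dist(\gamma,\partial U)z$. This is a curve through $U$ of length at most $2\ell(\gamma)$. Endpoints on $\partial U$ are fixed, and endpoints in $U$ stay in $U$. By \eqref{eq:curve}, the average $\GG_\gamma$ of $\llbracket\gamma_z\rrbracket$ over $z\in B_1(0)$ has the same trace as $\llbracket\gamma\rrbracket$. Whenever $\gamma(t)\in U$, the point $\gamma_z(t)$ is uniformly distributed over a ball, so $\GG_\gamma$ and $\Div\GG_\gamma$ are absolutely continuous by Fubini's theorem. It remains to take $\mathcal X=\{\FF:\FF,\Div\FF\in\LL^1(U)\}$ and test with $\GG_\gamma$, which at most doubles $K$.
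\end{rem}

\section{The Anzellotti pairing}\label{sec:pairing}

Fix $\FF=\xi|\FF|\in\DM(\Omega)$. The following lemma collects what mollification gives. The bound on the density is known from \cite{Sil08,Sil09}, and the argument for (a) is familiar from the theory of normal currents \cite{AK00}.

\begin{lem}\label{lem:density}
Let $\phi\in\WW^{1,\infty}(\Omega)$ with $\|\nabla\phi\|_{\LL^\infty}\le L$. Then $\overline{\nabla\phi\cdot\FF}=g_\phi|\FF|$ for a Borel function with $|g_\phi|\le L$, and the following hold.
\begin{enumerate}
\item[(a)] If $\phi_k\to\phi$ weakly${}^*$ in $\WW^{1,\infty}(\Omega)$, then $g_{\phi_k}\to g_\phi$ weakly${}^*$ in $\LL^\infty(|\FF|)$.
\item[(b)] Let $v\in\R^n$ and $a\in\R$. If $\nabla\phi\cdot v\ge a$ Lebesgue-a.e.\ in an open set $O\subset\Omega$, then $g_\phi\ge a-L|\xi-v|$ holds $|\FF|$-a.e.\ in $O$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\psi\in\Cc(\Omega)$, applying \eqref{eq:ibp} to $\rho_r*\phi$ gives
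\begin{equation}\label{eq:moll}
\begin{split}
\langle\overline{\nabla\phi\cdot\FF},\psi\rangle&=-\int_\Omega\phi\,\nabla\psi\cdot\dd\FF-\int_\Omega\phi\psi\,\dd(\Div\FF)\\
&=\lim_{r\to0}\int_\Omega\psi\,(\rho_r*\nabla\phi)\cdot\xi\,\dd|\FF|.
\end{split}
\end{equation}
This is at most $L\|\psi\|_{\LL^1(|\FF|)}$ in modulus, so $g_\phi$ exists by $\LL^1$-$\LL^\infty$ duality.

In (a), the $\phi_k$ are bounded in $\WW^{1,\infty}(\Omega)$ and converge locally uniformly, by the Banach-Steinhaus and Arzel\`a-Ascoli theorems. So the $g_{\phi_k}$ are uniformly bounded, and by the first line of \eqref{eq:moll} they converge to $g_\phi$ against each $\psi\in\Cc(\Omega)$. Such $\psi$ are dense in $\LL^1(|\FF|)$.

For (b), take $0\le\psi\in\Cc(O)$ in the second line of \eqref{eq:moll}, and note that $(\rho_r*\nabla\phi)\cdot\xi\ge a-L|\xi-v|$ on $\spt\psi$ for small $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairing}]
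The convergence statement is Lemma~\ref{lem:density}(a), tested with $\one_E$. It remains to prove that $\partial_\xi\phi$ exists and equals $g_\phi$ at $|\FF|$-a.e.\ point. This is a local claim, so after multiplying by a cutoff we may assume that $\phi$ is bounded and $L$-Lipschitz on $\R^n$. Write
\[
D^+\phi(x;v)=\limsup_{t\searrow0}\frac{\phi(x+tv)-\phi(x)}t,
\]
which is an $L$-Lipschitz function of $v$.

Fix $v\in\mathbb Q^n$ and $a\in\mathbb Q$, and define
\[
\phi_k(x)=\max_{0\le t\le1/k}\big(\phi(x+tv)-at\big),\qquad O_k=\{x\in\Omega:\phi_k(x)>\phi(x)\}.
\]
The $\phi_k$ are $L$-Lipschitz and tend to $\phi$ uniformly, hence weakly${}^*$ in $\WW^{1,\infty}(\Omega)$. Each $O_k$ is open and contains every $x\in\Omega$ with $D^+\phi(x;v)>a$. At $x\in O_k$ the maximum is attained at some $t>0$, so for $0<s<t$,
\[
\phi_k(x+sv)\ge\phi(x+tv)-a(t-s)=\phi_k(x)+as.
\]
Thus $\nabla\phi_k\cdot v\ge a$ Lebesgue-a.e.\ in $O_k$, and Lemma~\ref{lem:density}(b) gives $g_{\phi_k}\ge a-L|\xi-v|$ at $|\FF|$-a.e.\ point of $O_k$. By Lemma~\ref{lem:density}(a), this inequality passes to $g_\phi$ on $\bigcap_kO_k$.

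There are countably many pairs $(v,a)$. So for all $x$ outside one $|\FF|$-null set, and all such pairs,
\[
D^+\phi(x;v)>a\quad\Longrightarrow\quad g_\phi(x)\ge a-L|\xi(x)-v|.
\]
Letting $a\nearrow D^+\phi(x;v)$ and then $v\to\xi(x)$, we find $D^+\phi(x;\xi(x))\le g_\phi(x)$. The same inequality for $-\phi$ bounds the corresponding lower limit from below by $g_\phi(x)$. Hence the limit defining $\partial_\xi\phi$ exists as $t\searrow0$ and equals $g_\phi$, $|\FF|$-a.e. Replacing $\FF$ by $-\FF$ changes the signs of both $\xi$ and $g_\phi$, and gives the same limit as $t\nearrow0$.
\end{proof}

\begin{rem}
Identity \eqref{eq:main} extends to every $\phi\in\Lipb(\Omega)$, with $\overline{\nabla\phi\cdot\FF}(E)$ in place of $\int_E\nabla\phi\cdot\dd\FF$. Indeed, extend and mollify $\phi$ as in Lemma~\ref{lem:ae}(b), and pass to the limit using Lemma~\ref{lem:density}(a). In particular the extended trace vanishes if $\phi=0$ on $\partial E$, which is \cite[Prop.\,3.7]{Irv25}.
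\end{rem}

\end{document}
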